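\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\jj}{\mathbf j}
\newcommand{\rr}{\mathbf r}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tv}{\widetilde v}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\In}{\mathrm{In}}
\newcommand{\ini}{\mathrm{in}}

\title[Fields for the fundamental theorem of tropical differential algebra]{The valued fields over which the fundamental theorem of tropical differential algebra holds}
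\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallinaro and Mereta proved that the fundamental theorem of tropical differential algebra holds after passing to some extension of the valued field of coefficients. We determine exactly which extensions work, for valuations of any rank and in any characteristic. For a nontrivial real valuation, no extension is needed if and only if the field is algebraically closed and spherically complete, its residue field is uncountable, and its value group is $\R$. Outside characteristic $2$, the theorem holds for all systems of partial differential equations as soon as it holds for the equations $y=x^2+a(t)$. Linear equations need less: over a finite extension of $\Q_p$, their tropical solutions with rational coefficients lift to $\overline\Q_p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

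\section*{Introduction}

Tropical differential algebra studies power series solutions of algebraic differential equations through the valuations of their coefficients. Grigoriev \cite{Gri} introduced it for the trivial valuation, where only the support of a solution is retained. Giansiracusa and Mereta \cite{GiM} extended it to nontrivial valuations, so that it also sees radii of convergence.

The basic question is whether every tropical solution comes from an actual solution. For an uncountable, algebraically closed, trivially valued field of characteristic $0$ the answer is yes, by \cite{AGT} for ordinary equations and by \cite{FGH} for partial ones. A description by initial ideals was added in \cite{FT}. Uncountability was weakened to a condition on the transcendence degree in \cite{BFNL}, and a linear counterexample over countable fields is given in \cite{ABF}.

To state the general problem, let $K\subseteq L$ be valued fields. Write $\Gamma_L$ for the value group, $\tG_L=\Gamma_L\cup\{\infty\}$, and $\kappa_L$ for the residue field. Let $R^K_m=K\ps{t_1,\dots,t_m}$ and let $I\subseteq R_m^K\{x_1,\dots,x_n\}$ be a differential ideal. We say that \emph{the fundamental theorem holds for $I$ over $L$} if the following subsets of $\tG_L\ps{t_1,\dots,t_m}^n$ are equal:
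\begin{enumerate}
\item the coefficientwise valuations of the solutions of $I$ in $(R^L_m)^n$;
\item the tropical solutions of $IR_m^L\{x_1,\dots,x_n\}$;
\item the vectors $S$ such that no initial ideal $\In_{(S,\omega)}(I)$ contains a monomial.
\end{enumerate}

The closest earlier result is due to Gallinaro and Mereta \cite[Theorem A]{GaM}. If $K$ is algebraically closed of characteristic $0$ with a real valuation, then there is \emph{some} algebraically closed extension $L$ over which the fundamental theorem holds for all ideals defined over $K$. They show that $L=K$ can fail, and that it works for linear binomial equations with constant coefficients. They leave open how to control $L$ and its value group, and when one can take $L=K$.

We describe all possible $L$. Valuations may have any rank and fields any characteristic; in positive characteristic, derivatives are Hasse derivatives. Call an ordered abelian group \emph{full} if it is divisible and every decreasing sequence of nonempty intervals $[\alpha_k,\beta_k]$ has a common point. The full subgroups of $\R$ are $0$ and $\R$. Call $L$ \emph{universal over $K$} if, for every countable subfield $F\subseteq K$, every countable field $E\supseteq F$ and every valuation $E\to\tG_L$ extending that of $F$, there is a value-preserving $F$-embedding $E\to L$.

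\begin{thmA}[The admissible extensions]\label{A}
For an extension of valued fields $K\subseteq L$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the fundamental theorem holds over $L$ for all $m,n$ and all differential ideals of $R_m^K\{x_1,\dots,x_n\}$;
\item $\Gamma_L$ is full and $L$ is universal over $K$.
\end{enumerate}
If $\operatorname{char}K\ne2$, they are also equivalent to:
\begin{enumerate}[label=\textup{(\alph*)},start=3]
\item for every $a\in K\ps t$, the fundamental theorem holds over $L$ for the differential ideal of $K\ps t\{x,y\}$ generated by $y-x^2-a$.
\end{enumerate}
If moreover $K$ is a prime field, it suffices to take $a=0$ in \textup{(c)}.
\end{thmA}

In particular, a nontrivially valued $L$ as in \cite[Theorem A]{GaM} must have value group $\R$. Taking $K=\Q$, we see that the fundamental theorem fails for the single equation $y=x^2$ over $\C_p$, over the complex Puiseux series, and over the Hahn field $\C(\!(s^{\Q})\!)$. Corollary \ref{explicit} gives explicit fields $L$ that do work.

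For $L=K$ the answer can be read off from the field itself. Call $K$ \emph{countably spherically complete} if every countable chain of closed balls has a common point. For real valuations this is spherical completeness.

\begin{thmA}[The fields that need no extension]\label{B}
Fix $m,n\ge1$ and a valued field $K$. The fundamental theorem holds over $K$ for all differential ideals of $R_m^K\{x_1,\dots,x_n\}$ if and only if $K$ is algebraically closed and countably spherically complete, $\kappa_K$ is uncountable, and $\Gamma_K$ is full.
\end{thmA}

Thus $\C(\!(s^\R)\!)$ needs no extension. For the trivial valuation the conditions say that $K$ is uncountable and algebraically closed, as in \cite{AGT,FGH}. Our last theorem shows that the degree $2$ in Theorem \ref{A} cannot be lowered.

\begin{thmA}[Linear equations]\label{C}
Let $K$ be spherically complete, and let $L$ be an extension such that $\kappa_L$ is uncountable or $[\kappa_L:\kappa_K]=\infty$. Then the fundamental theorem holds over $L$ for every differential ideal generated by elements of degree at most $1$ in $R_m^K\{x_1,\dots,x_n\}$. For $L=K$ with a real valuation, both hypotheses are necessary.
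\end{thmA}

This applies to all linear systems over a finite extension of $\Q_p$, with $L=\overline\Q_p$ or $\C_p$. We also show that the sets (2) and (3) agree over every valued field, that (2) can be computed from $I$ without extending scalars, and that any one $\omega$ suffices in (3) (Theorem \ref{criterion}).

The proofs do not use the main theorem of \cite{GaM}. As in \cite{AGT,FGH,GaM}, we pass to the countable system of equations satisfied by the Taylor coefficients; see \cite{PR} for such systems without a valuation. The embedding argument in Proposition \ref{embed} is the classical analysis of simple extensions of valued fields \cite{Kap}. Recovering a field from incidence relations, as in Lemma \ref{rigid}, is an idea of von Staudt that also underlies Mn\"ev's universality theorem. For nontrivial real valuations, the four conditions of Theorem \ref{B} appear in \cite{Gle} as sufficient conditions for a perfectoid Nullstellensatz. There too, a radius outside the value group gives an obstruction.

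\subsection*{Organisation of the paper}
Section \ref{s1} fixes the definitions. Section \ref{s2} treats countable systems of algebraic equations with prescribed valuations, and Section \ref{s3} relates them to tropical solutions and initial forms. Theorems \ref{A} and \ref{B} are proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} proves Theorem \ref{C} and draws a consequence for radii of convergence. A table of notations closes the paper.

\section{Tropical differential equations}\label{s1}

\subsection*{Valued fields}
Valuations are Krull valuations, possibly trivial, and are usually denoted by $v$. Extensions are extensions of valued fields. The valuation ring of $K$ is $\mathcal O_K$, with maximal ideal $\mathfrak m_K$, and a \emph{unit} is an element of value $0$. A \emph{ball} is a set $B(a,\gamma)=\{z\in K\mid v(z-a)\ge\gamma\}$ with $a\in K$ and $\gamma\in\Gamma_K$. Two balls that meet are nested. The field is \emph{spherically complete} if every chain of balls has a common point.

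We use the following standard facts \cite[Chapters 2 and 3]{EP}.
\begin{enumerate}[label=(V\arabic*)]
\item Every local subring of a field is dominated by a valuation ring of that field. In particular, valuations extend to field extensions.
\item The extensions of a valuation to an algebraic closure are conjugate. Their value group is the divisible hull, and their residue field the algebraic closure, of the original one.
\item Given $\zeta_k\in\Gamma_K$, the formula $v(\sum c_\lambda z^\lambda)=\min_\lambda(v(c_\lambda)+\sum_k\lambda_k\zeta_k)$ extends $v$ to the field of rational functions in the $z_k$. We call the $z_k$ \emph{generic elements of values $\zeta_k$}.
\item The transcendence degree of a residue field extension is at most that of the field extension.
\end{enumerate}

\subsection*{Algebraic differential equations}
For $\rr\in\N^m$, the Hasse derivative $D^\rr$ acts on $R_m^K$ by $D^\rr t^\jj=\binom\jj\rr t^{\jj-\rr}$. Let $R_m^K\{x\}=R_m^K\{x_1,\dots,x_n\}$ be the polynomial ring over $R_m^K$ in variables $x_i^{[\jj]}$, for $1\le i\le n$ and $\jj\in\N^m$, with $x_i=x_i^{[0]}$. The derivatives extend to it by
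\[
D^\rr x_i^{[\jj]}=\binom{\jj+\rr}{\rr}x_i^{[\jj+\rr]},\qquad D^\rr(fg)=\sum_{\rr'+\rr''=\rr}D^{\rr'}f\,D^{\rr''}g.
\]
An ideal is \emph{differential} if it is stable under all $D^\rr$. For an extension $M$ and $\xi\in(R_m^M)^n$, we obtain $f(\xi)$ by substituting $D^\jj\xi_i$ for $x_i^{[\jj]}$. Then $(D^\rr f)(\xi)=D^\rr(f(\xi))$. So a set of equations has the same solutions as the differential ideal it generates, and we often specify an ideal by equations.

Let $f_0\in K[X_{i,\jj}]$ be obtained from $f$ by setting $t=0$ and replacing $x_i^{[\jj]}$ by $X_{i,\jj}$. For a differential ideal $I$, the set $I_0=\{f_0\mid f\in I\}$ is an ideal. If $\xi_i=\sum\xi_{i,\jj}t^\jj$, the coefficient of $t^\rr$ in $f(\xi)$ is the value of $(D^\rr f)_0$ at $(\xi_{i,\jj})$. Hence
\begin{equation}\label{jets}
\xi\text{ is a solution of }I\iff(\xi_{i,\jj})\text{ is a zero of }I_0.
\end{equation}

\subsection*{Tropical solutions}
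We recall the definitions of \cite{GiM,GaM}. Write $\tG_L\ps t$ for the set of formal series $T=\sum s_\jj t^\jj$ in $t=(t_1,\dots,t_m)$ with $s_\jj\in\tG_L$. Let $\tv\colon R_m^L\to\tG_L\ps t$ apply $v$ to each coefficient. Put
\[
D^\rr T=\sum_{\jj\ge\rr}\Bigl(s_\jj+v\tbinom\jj\rr\Bigr)t^{\jj-\rr},
\]
so that $D^\rr$ commutes with $\tv$.

Let $\Phi(T)$ be the convex hull of $\{\jj\mid s_\jj\ne\infty\}+\R_{\ge0}^m$, with each vertex $\jj$ weighted by $s_\jj$. These weighted polyhedra form a semiring. The sum $\oplus$ is the convex hull of the union, with the minimum of the weights. The product $\odot$ is the Minkowski sum, with the sum of the weights. A vector $S\in\tG_L\ps t^n$ is a \emph{tropical solution} of $f=\sum_\lambda A_\lambda x^\lambda\in R_m^L\{x\}$ if
\[
\bigoplus_\lambda C_\lambda,\qquad\text{where }C_\lambda=\Phi(\tv(A_\lambda))\odot\bigodot_{i,\jj}\Phi(D^\jj S_i)^{\odot\lambda_{i,\jj}},
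\]
is unchanged when any one summand is removed. It is a tropical solution of an ideal if it is one of all its elements.

Throughout, $\omega\in\R_{>0}^m$ has rationally independent coordinates. Order $\Z^m\times\Gamma_L$ by comparing the pairs $(\langle\omega,\jj\rangle,\gamma)$ lexicographically. Let $\mu_\omega$ send a polyhedron to its vertex minimizing $\langle\omega,\cdot\rangle$, together with its weight, and send $\varnothing$ to $\infty$. It turns $\oplus$ into $\min$ and $\odot$ into $+$. Every vertex is the minimizer for some $\omega$, so the maps $\mu_\omega$ together determine a weighted polyhedron. Put $W_\lambda=\mu_\omega(C_\lambda)$. It follows that $S$ is a tropical solution of $f$ if and only if
\begin{equation}\label{twice}
\text{for every $\omega$, the minimum of the $W_\lambda$ is $\infty$ or is attained at least twice.}
\end{equation}

\subsection*{Initial forms}
The map $v_\omega=\mu_\omega\circ\Phi\circ\tv$ extends to a valuation on the fraction field of $R_m^L$, with residue field $\kappa_L$. Given $S$, fix terms $\pi_{i,\jj}\in R_m^L$ of the form $ct^\rr$ with $v_\omega(\pi_{i,\jj})=\mu_\omega(\Phi(D^\jj S_i))$, allowing $\pi_{i,\jj}=0$. Then $W_\lambda=v_\omega(A_\lambda\pi^\lambda)$. If all $W_\lambda$ are $\infty$, put $\ini_{(S,\omega)}(f)=0$. Otherwise choose a term $q$ with $v_\omega(q)=\min W_\lambda$ and put
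\[
\ini_{(S,\omega)}(f)=\sum_\lambda\overline{A_\lambda\pi^\lambda/q}\;x^\lambda\in\kappa_L[x_i^{[\jj]}].
\]
The initial forms of the elements of $I$ generate the ideal $\In_{(S,\omega)}(I)$. In \cite{GaM} the choices are made by a section of the valuation. Other choices only rescale the forms and the variables.

\begin{rem}
In characteristic $0$ the variables of \cite{GaM} are $x_i^{(\jj)}=\jj!\,x_i^{[\jj]}$. This rescaling changes neither the differential ideals nor the $C_\lambda$, and it only rescales the variables in initial forms. So the sets (1)--(3) of the introduction are those of \cite{GaM}.
\end{rem}

\section{Countable systems of algebraic equations}\label{s2}

Fix valued fields $K\subseteq L$ and countably many variables $X=(X_i)$.

\begin{defin}
A \emph{system over $(K,L)$} consists of a countable set $\mathcal P\subseteq K[X]$ and a family $s=(s_i)$ in $\tG_L$. A \emph{solution} in an extension $M$ of $L$ is a common zero $\xi$ of $\mathcal P$ with $v(\xi_i)=s_i$ for all $i$. The system is \emph{consistent} if it has a solution in some extension of $L$. The pair $(K,L)$ has the \emph{lifting property} if every consistent system has a solution in $L$.
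\end{defin}

\subsection{Solving systems in some extension}
The \emph{weight} of a term $cX^\lambda$ at $s$ is $v(c)+\sum_{\lambda_i\ne0}\lambda_is_i$. A polynomial \emph{vanishes tropically at $s$} if the least weight of its terms is $\infty$ or is attained at least twice. For finitely many variables, the next lemma is a form of the fundamental theorem of tropical geometry; see \cite[Theorem 1.12]{DGM} for arbitrary rank.

\begin{lem}\label{some}
If every element of an ideal $J\subseteq K[X]$ vanishes tropically at a family $s$ in $\tG_L$, then $J$ has a zero $\xi$ with $v(\xi_i)=s_i$ in some extension of $L$.
\end{lem}

\begin{proof}
\textbf{Step 1: Extension of scalars.} Suppose that some $g=\sum g_\nu X^\nu$ in $JL[X]=J\otimes_KL$ does not vanish tropically, and choose one with the fewest terms. Let $\lambda$ index its unique term of least weight. Let $W$ be the space of elements of $J\otimes_KL$ whose support is contained in that of $g$.

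If $\dim W\ge2$, there is a nonzero $h\in W$ with $h_\lambda=0$. Choose $\nu$ minimizing $v(h_\nu/g_\nu)$. Passing from $g$ to $g-(g_\nu/h_\nu)h$ keeps the term $\lambda$, removes the term $\nu$, and lowers no weight. This contradicts minimality. So $\dim W=1$. Since $W$ is defined over $K$, a nonzero scalar multiple of $g$ lies in $J$, contrary to the hypothesis. We may therefore assume $K=L$.

\textbf{Step 2: Construction of the zero.} Set $X_i=0$ whenever $s_i=\infty$, which only deletes terms of infinite weight. Rescale the other variables so that $s=0$. All elements of $J'=JL[X^{\pm1}]$ vanish tropically, being monomial multiples of elements of $J$. The ring
\[
A=\mathcal O_L[X^{\pm1}]\big/\bigl(J'\cap\mathcal O_L[X^{\pm1}]\bigr)
\]
is torsion-free over $\mathcal O_L$. Moreover $\mathfrak m_LA\ne A$, because no element of $1+\mathfrak m_L[X^{\pm1}]$ vanishes tropically.

Choose a prime $\mathfrak p\supseteq\mathfrak m_LA$ and a minimal prime $\mathfrak q\subseteq\mathfrak p$ of $A$. The elements of $\mathfrak q$ are zero divisors, so $\mathfrak q\cap\mathcal O_L=0$, and the fraction field $M$ of $A/\mathfrak q$ contains $L$. By (V1), some valuation ring of $M$ dominates $(A/\mathfrak q)_{\mathfrak p}$. It dominates $\mathcal O_L$, so it defines an extension of $v$. The images of the $X_i$ are units and form a zero of $J$.
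\end{proof}

\begin{lem}\label{cut}
Let $[\alpha_k,\beta_k]$ be a decreasing sequence of nonempty intervals of $\Gamma_L$ with no common point. Then some extension of $L$ contains an element $c$ with $\alpha_k<v(c)<\beta_k$ for all $k$.
\end{lem}

\begin{proof}
Neither $(\alpha_k)$ nor $(\beta_k)$ is eventually constant. So for each $k$ we have $\alpha_k<\alpha_l<\beta_k$ for all large $l$. Choose $c_l\in L$ of value $\alpha_l$, and let $c$ be the class of $(c_l)$ in a nonprincipal ultrapower of $L$.
\end{proof}

\subsection{Solving systems in a given extension}

\begin{prop}\label{LP}
The pair $(K,L)$ has the lifting property if and only if $\Gamma_L$ is full and $L$ is universal over $K$.
\end{prop}

\begin{proof}
$(\Rightarrow)$ Let $F\subseteq K$ and $E=\{e_0,e_1,\dots\}\supseteq F$ be countable fields, and let $w\colon E\to\tG_L$ be a valuation extending that of $F$. Let $J$ be the kernel of the map $F[X]\to E$ with $X_i\mapsto e_i$. Its elements vanish tropically at $s=(w(e_i))$. By Lemma \ref{some} for $F\subseteq L$, the system $(J,s)$ is consistent. A solution in $L$ is a value-preserving $F$-embedding of $E$. So $L$ is universal over $K$.

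Let $\gamma\in\Gamma_L$ be positive and let $N\ge1$. The system
\[
(X_1-1)^N=X_2,\qquad v(X_1)=0,\qquad v(X_2)=\gamma
\]
has a solution in an algebraic closure of $L$, hence one in $L$. It satisfies $Nv(X_1-1)=\gamma$, so $\Gamma_L$ is divisible.

Finally, suppose that $[\alpha_k,\beta_k]$ and $c$ are as in Lemma \ref{cut}. Consider the equations
\[
u_k-u_k'=u_0-u_0',\qquad y_k-y_k'=y_0-y_0',\qquad(u_0-u_0')(y_0-y_0')=1,
\]
with $v(u_k)=v(u_k')=\alpha_k$ and $v(y_k)=v(y_k')=-\beta_k$. This system is consistent: choose $u_k',y_k'\in L$ of these values, and put $u_k=u_k'+c$ and $y_k=y_k'+c^{-1}$. For a solution in $L$, the value $v(u_0-u_0')$ lies in all the intervals, a contradiction. So $\Gamma_L$ is full.

$(\Leftarrow)$ Let $\xi$ solve $(\mathcal P,s)$ in an algebraically closed extension $M$ of $L$. Choose a countable field $F\subseteq K$ containing the coefficients of $\mathcal P$, and put $A=F[\xi]$. The value of each element of $A$ has a lower bound in $\Gamma_L$. Hence
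\[
\mathfrak p=\{a\in A\mid v(a)>\gamma\text{ for all }\gamma\in\Gamma_L\}
\]
is a prime ideal. Let $G\subseteq\Gamma_M$ be the $\Q$-span of $v(A\setminus\mathfrak p)$ together with a lower and an upper bound in $\Gamma_L$ for each of these values. Then $G$ is countable, $G_0=G\cap\Gamma_L$ is divisible, and every element of $G$ lies between two elements of $G_0$.

We extend the inclusion $G_0\to\Gamma_L$ to a nondecreasing $\Q$-linear map $\rho\colon G\to\Gamma_L$, one dimension at a time. Suppose that $\rho$ is defined on a subspace $G'\supseteq G_0$, and let $\delta\in G\setminus G'$. The sets
\[
\{\rho(g)\mid g\in G',\ g<\delta\}\quad\text{and}\quad\{\rho(g)\mid g\in G',\ g>\delta\}
\]
are nonempty and countable, and no element of the first exceeds an element of the second. Since $\Gamma_L$ is full, we can choose $\rho(\delta)$ weakly between them. The resulting map on $G'\oplus\Q\delta$ is nondecreasing.

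Now $w=\rho\circ v$ defines a valuation on $A/\mathfrak p$, and so on its fraction field $E$. It has values in $\tG_L$, agrees with $v$ on $F$, and gives the image of $\xi_i$ the value $s_i$. A value-preserving $F$-embedding $E\to L$ yields a solution in $L$.
\end{proof}

\begin{prop}\label{embed}
Let $L$ be algebraically closed and countably spherically complete. Then $L$ is universal over $K$ if and only if $\kappa_L$ is uncountable or has infinite transcendence degree over $\kappa_K$.
\end{prop}

\begin{proof}
The condition says that $\kappa_L$ has infinite transcendence degree over $\kappa_F$ for every countable $F\subseteq K$. It is necessary, since generic units $z_1,z_2,\dots$ over $F$ have algebraically independent residues.

Conversely, let $F\subseteq E$ and $w\colon E\to\tG_L$ be as in the definition of universality. By (V2) we may assume that $E$ is algebraically closed. Also by (V2), a value-preserving embedding of a subfield of $E$ into $L$ extends to its algebraic closure. So we may proceed along a transcendence basis, and it suffices to treat the following step. Let $E'\subseteq E$ be algebraically closed, of finite transcendence degree over $F$, and already identified with a subfield of $L$. Given $y\in E\setminus E'$, we must find $b\in L$ with
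\begin{equation}\label{dist}
v(b-a)=w(y-a)\qquad\text{for all }a\in E'.
\end{equation}
Indeed, $b$ is then transcendental over $E'$, and $y\mapsto b$ preserves values on $E'(y)$ because polynomials over $E'$ split.

Suppose first that $w(y-a)$ has a maximum $\gamma$, attained at $a_0\in E'$. Then $w(y-a)=\min(\gamma,v(a_0-a))$ for all $a\in E'$. Choose $\pi\in L$ of value $\gamma$, taking $\pi\in E'$ if $\gamma\in\Gamma_{E'}$. By (V4), there is a unit $u\in L$ whose residue is not in $\kappa_{E'}$. Then $b=a_0+\pi u$ satisfies \eqref{dist}.

Suppose now that there is no maximum. The balls $B(a,w(y-a))$ of $L$, for $a\in E'$, meet pairwise. They form a countable chain and so have a common point $b$. Given $a$, choose $a'\in E'$ with $w(y-a')>w(y-a)$. Then $v(a-a')=w(y-a)<v(b-a')$, which gives \eqref{dist}.
\end{proof}

\section{Tropical solutions and initial forms over any valued field}\label{s3}

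Let $K\subseteq L$ and let $I\subseteq R_m^K\{x\}$ be a differential ideal. We say that $S\in\tG_L\ps t^n$ \emph{lifts to} an extension $M$ of $L$ if $S=\tv(\xi)$ for a solution $\xi\in(R_m^M)^n$ of $I$.

\begin{thm}\label{criterion}
Write $S_i=\sum s_{i,\jj}t^\jj$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S$ lifts to some extension of $L$;
\item $S$ is a tropical solution of $IR_m^L\{x\}$;
\item $S$ is a tropical solution of $I$;
\item for every $\omega$, the ideal $\In_{(S,\omega)}(I)$ contains no monomial;
\item for some $\omega$, the ideal $\In_{(S,\omega)}(I)$ contains no monomial;
\item every element of $I_0$ vanishes tropically at $(s_{i,\jj})$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\xi$ be a lift to $M$, and let $f\in IR_m^L\{x\}$. The $W_\lambda$ are the values under $v_\omega$ of the terms of the sum $f(\xi)=0$. So \eqref{twice} holds, and (i) implies (ii).

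We can also write $D^\jj\xi_i=\pi_{i,\jj}u_{i,\jj}$ with $v_\omega(u_{i,\jj})=0$, taking $u_{i,\jj}=1$ if $\pi_{i,\jj}=0$. Reducing the equality $f(\xi)/q=0$ shows that the residues $\overline{u_{i,\jj}}\in\kappa_M^\times$ form a common zero of all initial forms. No monomial vanishes there, so (i) implies (iv). Clearly (ii) implies (iii), and (iv) implies (v).

The constant term of $D^\jj S_i$ is $s_{i,\jj}$. Hence $W_\lambda$ has first component $0\in\Z^m$ exactly when the corresponding term of $f_0$ has finite weight, and that weight is then the second component. All other $W_\lambda$ are larger. So if $f\in I$ and $f_0$ does not vanish tropically, then for every $\omega$ the minimum of the $W_\lambda$ is finite and attained once. In that case \eqref{twice} fails and $\ini_{(S,\omega)}(f)$ is a single nonzero term. Thus each of (iii) and (v) implies (vi).

Finally, (vi) implies (i) by Lemma \ref{some} and \eqref{jets}.
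\end{proof}

\begin{cor}\label{descent}
The fundamental theorem holds for $I$ over $L$ if and only if every $S\in\tG_L\ps t^n$ that lifts to an extension of $L$ lifts to $L$. This is the case if $(K,L)$ has the lifting property.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{criterion}. The second follows from \eqref{jets}, since $I_0$ has countable dimension over $K$.
\end{proof}

\section{Universal equations and the admissible extensions}\label{s4}

We now encode an arbitrary consistent system in a tropical solution. Fix a system $(\mathcal P,s)$ over $(K,L)$ with a solution $\xi$ in an algebraically closed extension $M$ of $L$. Let $F\subseteq K$ be a countable field containing the coefficients of $\mathcal P$. Let $E\subseteq M$ be the algebraic closure of $F(\xi)$, and put
\[
V=\{\alpha\in E\mid v(\alpha)\in\tG_L\}.
\]
This set is countably infinite and closed under multiplication, and it contains $F$ and the $\xi_i$. It need not be closed under addition.

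\begin{lem}\label{rigid}
Let $g,h,g',h'\colon V^2\to L$ be maps such that, for all $p=(\alpha,\beta)$ and $q=(\gamma,\delta)$ in $V^2$:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $v(g(p))=v(\alpha)$, and $h(0,0)=0$;
\item if $\alpha+\gamma=0$, then $g(p)+g'(q)=0$;
\item if $\beta+\alpha\gamma+\delta=0$, then $h(p)+g(p)g'(q)+h'(q)=0$.
\end{enumerate}
Assume also that $F$ is a prime field, or that
\begin{enumerate}[label=\textup{(R\arabic*)},start=4]
\item $g(\alpha,0)=\alpha$ for all $\alpha\in F$.
\end{enumerate}
Then $(\mathcal P,s)$ has a solution in $L$.
\end{lem}

\begin{proof}
\textbf{Step 1: A functional equation.} By (R2), $g(\alpha,\beta)=-g'(-\alpha,\delta)$ for all $\beta$ and $\delta$. So we may write $g(\alpha,\beta)=g(\alpha)$, and then $g'(\gamma,\delta)=-g(-\gamma)$. By (R1), $g(0)=0$ and $g(1)$ is a unit.

Condition (R3) with $q=(0,-\beta)$ shows that $h(\alpha,\beta)$ depends only on $\beta$; call it $h(\beta)$. With $p=(0,-\delta)$ it gives $h'(\gamma,\delta)=-h(-\delta)$. With $p=(\alpha,\alpha\gamma+\delta)$ and $q=(-\gamma,-\delta)$ it now gives
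\[
h(\alpha\gamma+\delta)=g(\alpha)g(\gamma)+h(\delta)\qquad\text{whenever }\alpha,\gamma,\delta,\alpha\gamma+\delta\in V.
\]
In particular $h(\alpha)=g(\alpha)g(1)$. Hence $\sigma=g/g(1)$ satisfies $\sigma(\alpha\gamma+\delta)=\sigma(\alpha)\sigma(\gamma)+\sigma(\delta)$ under the same condition. So $\sigma\colon V\to L$ is multiplicative and preserves values, and $\sigma(\alpha+\delta)=\sigma(\alpha)+\sigma(\delta)$ whenever $\alpha,\delta,\alpha+\delta\in V$. Its restriction to $F$ is a field homomorphism, which is the identity under either of the two assumptions.

\textbf{Step 2: Longer sums.} Suppose that $\alpha_1+\dots+\alpha_r=0$ with all $\alpha_i\in V\setminus\{0\}$, and let $\alpha_1$ have the least value. The residue field of $E$ is infinite. So there is a unit $u\in E$ such that all the elements
\[
\eta_i=u\alpha_1+(\alpha_1+\dots+\alpha_i),\qquad0\le i\le r,
\]
have value $v(\alpha_1)$. They lie in $V$, so $\sigma(\alpha_i)=\sigma(\eta_i)-\sigma(\eta_{i-1})$. As $\eta_r=\eta_0$, we get $\sum\sigma(\alpha_i)=0$.

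Apply this to the nonzero terms of $P(\xi)=0$, for each $P\in\mathcal P$. It shows that $(\sigma(\xi_i))$ is a solution in $L$.
\end{proof}

The sums in (R2) and (R3) may have values outside $\tG_L$, so they cannot be used directly as coefficients of a lift. We hide these values as follows. If $c\ne0$ is a finite sum of elements of $V$, there is $\zeta\in\Gamma_L$ with $\zeta\le v(c)$. A \emph{mask} for $c$ is a new generic element $z$ over $M$ of value $\zeta$, as in (V3). It satisfies $v(c+z)=\zeta\in\Gamma_L$.

\begin{prop}\label{pde}
Condition \textup{(a)} of Theorem \ref{A} implies that $(\mathcal P,s)$ has a solution in $L$.
\end{prop}

\begin{proof}
Enumerate $V^2$ without repetition as $p_i=(\alpha_i,\beta_i)$, $i\in\N$. Let $a\in F\ps{t_1}$ be the sum of the terms $\alpha_it_1^i$ with $p_i\in F\times\{0\}$. Take $m=2$, and consider the following equations in nine unknowns:
\[
Y_1=\frac G{1-t_2}+\frac{G'}{1-t_1}+Z_1,\qquad
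Y_2=\frac H{1-t_2}+GG'+\frac{H'}{1-t_1}+Z_2,\qquad Y_3=G-a.
\]
Here the primes are labels. Add the differential equations saying that $G,H$ depend only on $t_1$ and that $G',H'$ depend only on $t_2$.

We construct a solution over an extension of $M$. Put
\[
G=\sum\alpha_it_1^i,\quad H=\sum\beta_it_1^i,\quad G'=\sum\alpha_jt_2^j,\quad H'=\sum\beta_jt_2^j.
\]
Let the coefficient of $t_1^it_2^j$ in $Z_1$ be $0$ if $\alpha_i+\alpha_j=0$, and a mask for $\alpha_i+\alpha_j$ otherwise. Define $Z_2$ in the same way from $\beta_i+\alpha_i\alpha_j+\beta_j$. The equations then define $Y_1,Y_2,Y_3$. All coefficients of the nine series have values in $\tG_L$.

By Corollary \ref{descent}, there is a solution over $L$ whose coefficients have the same values. In particular, the same coefficients are zero. Let $g(p_i),h(p_i),g'(p_i),h'(p_i)$ be the $i$-th coefficients of its components $G,H,G',H'$. Then (R1) holds. The vanishing coefficients of $(Y_1,Z_1)$, of $(Y_2,Z_2)$ and of $Y_3$ give (R2), (R3) and (R4), respectively. Lemma \ref{rigid} applies.
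\end{proof}

The next proof packs the same data into the square of one series.

\begin{prop}\label{parabola}
If $\operatorname{char}K\ne2$, condition \textup{(c)} of Theorem \ref{A} implies that $(\mathcal P,s)$ has a solution in $L$. If $K$ is a prime field, only the case $a=0$ is needed.
\end{prop}

\begin{proof}
\textbf{Step 1: Blocks.} Enumerate $V^2$ as before. For $p=p_i=(\alpha,\beta)$ put
\[
e_p=25\cdot3^i,\qquad B_p=1+\alpha t^5+\beta t^{10},\qquad\text{and let}\quad U=\sum_{p\in V^2}t^{e_p}B_p.
\]
Distinct unordered pairs $\{p,q\}$, with $p=q$ allowed, give distinct multiples $e_p+e_q$ of $25$. Since $\deg B_pB_q\le20$, the products $t^{e_p+e_q}B_pB_q$ do not overlap in $U^2=\sum c_kt^k$. For $q=(\gamma,\delta)$ we obtain
\begin{equation}\label{blocks}
c_{e_p+e_q+5}=\varepsilon(\alpha+\gamma),\qquad c_{e_p+e_q+10}=\varepsilon(\beta+\alpha\gamma+\delta),
\end{equation}
where $\varepsilon=1$ if $p=q$ and $\varepsilon=2$ otherwise.

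\textbf{Step 2: A tropical solution.} For each $k$ with $c_k\ne0$ choose a mask $z_k$ for $c_k$. Put
\[
Z=\frac12\sum_{c_k\ne0}z_kt^{k-1},\qquad x=U+t+Z,\qquad a=-2t\sum_{p\in F\times\{0\}}t^{e_p}B_p\in K\ps t.
\]
If $K$ is a prime field, put $a=0$ instead. The exponents in $U$, $t$ and $Z$ are congruent to $0$, $1$ and $4$ modulo $5$. So in
\[
y:=x^2+a=(U^2+2tZ)+(2tU+a)+t^2+Z^2+2UZ
\]
the five summands have exponents congruent to $0,1,2,3,4$, in this order. The nonzero coefficients of the first summand are the $c_k+z_k$. The coefficients of the other summands, and those of $x$, are polynomials in the masks with coefficients in $V$. By (V3), all coefficients of $x$ and $y$ have values in $\tG_L$.

\textbf{Step 3: Decoding a lift.} By Corollary \ref{descent}, there is $\hat x\in L\ps t$ such that $\tv(\hat x)=\tv(x)$ and such that $\hat y=\hat x^2+a$ has $\tv(\hat y)=\tv(y)$. We can write $\hat x=\hat U+\tau t+\hat Z$, where $\hat Z$ has the same support as $Z$ and
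\[
\hat U=\sum_pu_pt^{e_p}\bigl(1+g(p)t^5+h(p)t^{10}\bigr).
\]
Here $\tau$ and the $u_p$ are units, and $g,h$ satisfy (R1).

Suppose that $5\mid k$ and $c_k=0$. The coefficient of $t^k$ vanishes in $y$ and in $tZ$, hence in $\hat y$ and in $t\hat Z$, and hence in $\hat U^2$. The coefficients of $\hat U^2$ at the two positions in \eqref{blocks} are
\[
\varepsilon u_pu_q\bigl(g(p)+g(q)\bigr)\quad\text{and}\quad\varepsilon u_pu_q\bigl(h(p)+g(p)g(q)+h(q)\bigr).
\]
So (R2) and (R3) hold with $g'=g$ and $h'=h$. If $K$ is a prime field, Lemma \ref{rigid} concludes the proof.

Otherwise let $p=(\alpha,0)$ with $\alpha\in F$. The coefficients of $t^{e_p+1}$ and $t^{e_p+6}$ vanish in $y$, hence in $\hat y$. This says that $\tau u_p=1$ and $\tau u_pg(p)=\alpha$. So (R4) holds, and Lemma \ref{rigid} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{LP}, (b) is equivalent to the lifting property. This property implies (a) by Corollary \ref{descent}, and (a) implies (c). The consistent system $(\mathcal P,s)$ above was arbitrary. So (a) implies the lifting property by Proposition \ref{pde}. If $\operatorname{char}K\neq 2$, so does (c) by Proposition \ref{parabola}, with only $a=0$ needed for a prime field.
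\end{proof}

Together with Proposition \ref{embed}, this gives:

\begin{cor}\label{explicit}
Let $L\supseteq K$ be algebraically closed and countably spherically complete. The fundamental theorem holds over $L$ for all differential ideals defined over $K$ if and only if $\Gamma_L$ is full and $\kappa_L$ is either uncountable or of infinite transcendence degree over $\kappa_K$.\qed
\end{cor}

\begin{rem}
This contains \cite[Theorem A]{GaM}. A field with a real valuation has an algebraically closed extension with value group $\R$ and uncountable residue field. Any maximal immediate extension of the latter is algebraically closed and spherically complete \cite{Kap}, so it can serve as $L$.
\end{rem}

\begin{rem}\label{mn}
By Corollary \ref{descent}, the validity of the fundamental theorem for an ideal depends only on its solutions over extensions. We can add unknowns subject to $x_i=0$, and variables on which the unknowns are required not to depend. So the theorem for all ideals with given $(m,n)$ implies it for all smaller pairs.

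A pair of series $x,y$ in $t_1$ is also the same as one series $u=x+t_2y$ with $D^{(0,j)}u=0$ for $j\ge2$. Here $y=D^{(0,1)}u$ and $x=u-t_2D^{(0,1)}u$. Hence, outside characteristic $2$, condition (a) may be restricted to any one pair $(m,n)\ne(1,1)$.
\end{rem}

\section{The fields that need no extension}\label{s5}

Each condition of Theorem \ref{B} is forced by ordinary equations in one unknown. In the next two propositions $m=n=1$, and we use Corollary \ref{descent} without further mention.

\begin{prop}\label{neclin}
Suppose that the fundamental theorem holds over $K$ for all differential ideals of $K\ps t\{x\}$ generated in degree at most $1$. Then $\kappa_K$ is uncountable and $K$ is countably spherically complete.
\end{prop}

\begin{proof}
For $a=\sum a_kt^k\in K\ps t$, consider the equations $D^j\bigl((1-t)(x+a)\bigr)=0$, $j\ge1$. Their solutions over an extension $M$ are the series $\sum_k(c-a_k)t^k$ with $c\in M$. So if all the values $v(c-a_k)$ lie in $\Gamma_K$, there is $c'\in K$ with $v(c'-a_k)=v(c-a_k)$ for all $k$.

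If $\kappa_K$ is countable, let the $a_k\in\mathcal O_K$ represent all residue classes, and let $c$ be a generic unit. Then $v(c'-a_k)=0$ for all $k$, which is impossible.

If $K$ is not countably spherically complete, there is a decreasing sequence of balls $B_k=B(a_k,\gamma_k)$ with no common point. Passing to a subsequence, we may assume that $a_k\notin B_{k+1}$. Then $v(a_l-a_k)=v(a_{k+1}-a_k)\ge\gamma_k$ for all $l>k$. Let $c$ be the class of $(a_l)$ in a nonprincipal ultrapower of $K$. We have $v(c-a_k)=v(a_{k+1}-a_k)\in\Gamma_K$. So $c'$ lies in every $B_k$, a contradiction.
\end{proof}

\begin{prop}\label{nec}
Suppose that the fundamental theorem holds over $K$ for all differential ideals of $K\ps t\{x\}$. Then $K$ is algebraically closed and $\Gamma_K$ is full.
\end{prop}

\begin{proof}
Suppose that $\theta\notin K$ is algebraic over $K$. We may assume that $v(\theta)\in\Gamma_K$. This is automatic if the valuation is trivial; otherwise, add to $\theta$ an element of $K$ of smaller value. Let $P$ be the minimal polynomial of $\theta$. The constant series $\theta$ solves $P(x)=0$, so this equation has a solution in $K\ps t$. Its constant term is a root of $P$ in $K$, a contradiction. So $K$ is algebraically closed, and $\Gamma_K$ is divisible.

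Suppose now that $[\alpha_k,\beta_k]$ and $c$ are as in Lemma \ref{cut}, with $L=K$. Choose $a=\sum a_kt^k\in K\ps t$ with $v(a_{2k})=\alpha_k$ and $v(a_{2k+1})=-\beta_k$. Put $z=(1-t^2)(x-a)$ and consider the equations
\[
D^jz=0\quad(j\ge2),\qquad(z-tD^1z)\,D^1z=1.
\]
They say that $z=b+b^{-1}t$ for a nonzero constant $b$, that is,
\[
x=\sum_k(a_{2k}+b)t^{2k}+\sum_k(a_{2k+1}+b^{-1})t^{2k+1}.
\]
For $b=c$ we have $\tv(x)=\tv(a)$. So the same equality holds for some $b\in K^\times$. Then $v(b)\ge\alpha_k$ and $-v(b)\ge-\beta_k$ for all $k$. Thus $v(b)$ lies in all the intervals, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The conditions are sufficient by Corollary \ref{explicit} with $L=K$. For necessity, Remark \ref{mn} reduces us to $m=n=1$, where Propositions \ref{neclin} and \ref{nec} apply.
\end{proof}

\section{Linear equations and the radius of convergence}\label{s6}

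A family $(e_i)$ of nonzero elements of an extension of $K$ is \emph{orthogonal} if $v(\sum a_ie_i)=\min v(a_ie_i)$ for all finite $K$-linear combinations. The following lemma is well known (compare \cite[Chapter 12]{HHM}); we include a proof.

\begin{lem}\label{orth}
Let $K$ be spherically complete and let $M$ be an extension. Every $K$-subspace of $M$ that has countable dimension and contains $1$ has an orthogonal basis $e_0=1,e_1,\dots$.
\end{lem}

\begin{proof}
Let $W$ have an orthogonal basis $e_0,\dots,e_r$, and let $y\in M\setminus W$. It suffices to show that $\Theta=\{v(y-w)\mid w\in W\}$ has a maximum. If this is attained at $w_0$, then $e_0,\dots,e_r,y-w_0$ is orthogonal, and we continue by induction.

For $\gamma=v(y-\sum a_ie_i)\in\Theta$, the set $\{w\in W\mid v(y-w)\ge\gamma\}$ is, in coordinates, the product of the sets
\[
C_{\gamma,i}=\{a\in K\mid v(a-a_i)\ge\gamma-v(e_i)\}.
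\]
For fixed $i$ these nonempty sets form a chain, and we need a common point. This is clear if the chain has a least member. Otherwise, for each member $C$ choose a member $C'\subsetneq C$ and points $a\in C'$ and $b\in C\setminus C'$. Then $C'\subseteq B(a,v(a-b))\subseteq C$. The balls so obtained meet pairwise, so they have a common point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The last assertion follows from Proposition \ref{neclin}. For the first we use Corollary \ref{descent}. Let $\xi$ be a solution over an extension of $L$, and list its nonzero coefficients as $\xi_1,\xi_2,\dots$, with $v(\xi_j)\in\Gamma_L$. Let $W$ be the $K$-span of $1$ and the $\xi_j$. It suffices to find a $K$-linear map $\varphi\colon W\to L$ with $\varphi(1)=1$ and $v(\varphi(\xi_j))=v(\xi_j)$ for all $j$. Since the generators have degree at most $1$, applying $\varphi$ to the coefficients of $\xi$ then gives a solution over $L$ with the same values.

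Choose a basis $(e_i)$ of $W$ as in Lemma \ref{orth}, and write $\xi_j=\sum_ia_{ji}e_i$. Let $i(j)$ be the largest $i$ with $v(a_{ji}e_i)=v(\xi_j)$. Note that $v(e_{i(j)})\in\Gamma_L$.

We define $b_i=\varphi(e_i)$ recursively, always with $v(b_i)\ge v(e_i)$. Put $b_0=1$, and put $b_i=0$ if $v(e_i)\notin\Gamma_L$. For any other $i$, choose $\pi\in L$ of value $v(e_i)$. For each $j$ with $i(j)=i$, every term of
\[
r_j=\sum_{l<i}\frac{a_{jl}b_l}{a_{ji}\pi}
\]
lies in $\mathcal O_L$. There are countably many residues $\overline{r_j}$. They also lie in a $\kappa_K$-subspace of $\kappa_L$ of dimension at most $i$, because for each $l$ the residues of $K(b_l/\pi)\cap\mathcal O_L$ form a space of dimension at most $1$. Under either hypothesis on $\kappa_L$, there is thus a unit $u\in L$ with $\overline u\ne-\overline{r_j}$ for all these $j$. Put $b_i=\pi u$.

By construction, $\sum_{l\le i(j)}a_{jl}b_l$ has value $v(\xi_j)$; this is immediate if $i(j)=0$. The terms of $\varphi(\xi_j)$ with $l>i(j)$ have larger value. Hence $v(\varphi(\xi_j))=v(\xi_j)$.
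\end{proof}

Suppose now that the valuations are real and $m=1$, and fix an absolute value $|z|=c^{-v(z)}$ with $c>1$. As in \cite{GaM}, the radius of convergence of a tropical series $\sum s_kt^k$ is the supremum of the $r\ge0$ with $c^{-s_k}r^k\to0$. A series $\xi$ has the same radius as $\tv(\xi)$. Theorems \ref{B} and \ref{C} therefore identify the field in \cite[Corollary B]{GaM} in two cases.

\begin{cor}
Let $I\subseteq K\ps t\{x\}$ be a differential ideal. Assume one of the following:
\begin{enumerate}
\item $L=K$ is algebraically closed and spherically complete, with value group $\R$ and uncountable residue field;
\item $K$ is a finite extension of $\Q_p$, $L=\overline\Q_p$, and $I$ is generated in degree at most $1$.
\end{enumerate}
Then the radii of convergence of the tropical solutions of $I$ in $\tG_L\ps t$ are exactly those of its solutions in $L\ps t$.\qed
\end{cor}

\subsection*{Conclusions and open questions}
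Theorems \ref{A} and \ref{B} determine the fields over which the fundamental theorem holds for all ideals. Two narrower questions are not settled here. One is to describe the admissible extensions $L\ne K$ when only the case $m=n=1$ is required. The other is to decide which individual nonlinear ideals satisfy the theorem over a field such as $\C_p$. By Theorem \ref{A}, the ideal generated by $y-x^2$ does not.

\section*{Table of notations}
\begin{center}
\begin{tabular}{p{3.2cm}p{11cm}}
$\Gamma_K$, $\tG_K$ & the value group of $K$, and $\Gamma_K\cup\{\infty\}$\\
$\mathcal O_K$, $\mathfrak m_K$, $\kappa_K$ & the valuation ring, its maximal ideal, and the residue field\\
$R_m^K$, $R_m^K\{x\}$ & $K\ps{t_1,\dots,t_m}$, and the differential polynomials over it\\
$D^\rr$ & the Hasse derivative of order $\rr$\\
$I_0$ & the ideal of equations for the coefficients of solutions of $I$\\
$\tv$ & the coefficientwise valuation\\
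$\Phi$, $\mu_\omega$ & the weighted Newton polyhedron, and its $\omega$-least weighted vertex\\
$\In_{(S,\omega)}(I)$ & the initial ideal of $I$\\
$V$ & the elements of $E$ with value in $\tG_L$ (Section \ref{s4})
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{ABF} F. Aroca, L. Bossinger, S. Falkensteiner, C. Garay L\'opez, L. R. Gonz\'alez-Ram\'irez and C. V. Valencia Negrete, \emph{Infinite matroids in tropical differential algebra}, arXiv:2305.04784.

\bibitem{AGT} F. Aroca, C. Garay and Z. Toghani, \emph{The fundamental theorem of tropical differential algebraic geometry}, Pacific J. Math. 283 (2016), 257--270.

\bibitem{BFNL} F. Boulier, S. Falkensteiner, M. P. Noordman and O. Le\'on S\'anchez, \emph{On the relationship between differential algebra and tropical differential algebraic geometry}, in Computer Algebra in Scientific Computing (CASC 2021), Springer, 2021.

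\bibitem{DGM} J. Dobrowolski, F. Gallinaro and R. Mennuni, \emph{Automorphisms of valued fields: amalgamation and existential closedness}, arXiv:2510.06021.

\bibitem{EP} A. J. Engler and A. Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem{FGH} S. Falkensteiner, C. Garay-L\'opez, M. Haiech, M. P. Noordman, Z. Toghani and F. Boulier, \emph{The fundamental theorem of tropical partial differential algebraic geometry}, arXiv:2002.03041.

\bibitem{FT} A. Fink and Z. Toghani, \emph{Initial forms and a notion of basis for tropical differential equations}, arXiv:2004.08258.

\bibitem{GaM} F. Gallinaro and S. Mereta, \emph{The fundamental theorem of tropical differential algebra over nontrivially valued fields and the radius of convergence of nonarchimedean differential equations}, arXiv:2303.12124.

\bibitem{GiM} J. Giansiracusa and S. Mereta, \emph{A general framework for tropical differential equations}, Manuscripta Math. 173 (2024).

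\bibitem{Gle} I. Gleason, \emph{Perfectoid Nullstellensatz: results and counterexamples}, arXiv:2212.01901.

\bibitem{Gri} D. Grigoriev, \emph{Tropical differential equations}, arXiv:1502.08010.

\bibitem{HHM} D. Haskell, E. Hrushovski and D. Macpherson, \emph{Stable Domination and Independence in Algebraically Closed Valued Fields}, Cambridge University Press, 2008.

\bibitem{Kap} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. 9 (1942), 303--321.

\bibitem{PR} D. Popescu and G. Rond, \emph{Remarks on Artin approximation with constraints}, arXiv:1707.08346.

\end{thebibliography}

\end{document}
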